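\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title[Maximizing measures without accessibility]{Maximizing measures for systems with compact center leaves, without accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the entropy maximizing measures of $C^1$ partially hyperbolic diffeomorphisms that are finitely covered by a circle bundle over a transitive hyperbolic homeomorphism. This class contains every $3$-dimensional system with compact center leaves. The dichotomy known for accessible systems holds whenever there is no periodic compact $su$-leaf, and we also describe the remaining case. We prove that a transitive system has at most three ergodic maximizing measures, and at most two if it is accessible. These bounds are optimal. They answer a question of Crisostomo and Cubas and one of Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures. Finally, we show that accessibility does not imply finiteness when the compact center leaves have dimension two.
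\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of a diffeomorphism is the supremum of the entropies of its invariant probabilities. We call an \emph{ergodic} probability that attains this supremum a \emph{maximizing measure}. A transitive uniformly hyperbolic system has exactly one \cite{Bowen}, and so does a transitive $C^\infty$ surface diffeomorphism with positive entropy \cite{BCS}.

For partially hyperbolic systems the situation is different. F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, A.~Tahzibi and R.~Ures \cite{HHTU} studied accessible, dynamically coherent $C^{1+\alpha}$ diffeomorphisms of $3$-manifolds with compact center leaves. They proved a dichotomy: either the maximizing measure is unique, Bernoulli and has zero center exponent, or there are finitely many, all hyperbolic, and both signs of the center exponent occur. They also showed that mixing does not imply uniqueness, and asked whether a mixing system in their class can have more than two maximizing measures.

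In this paper we remove the accessibility hypothesis and find the optimal bound for the number of maximizing measures of a transitive system.

We first recall what has been done since \cite{HHTU}. R.~Ures, M.~Viana and J.~Yang \cite{UVY} counted the maximizing measures of accessible $C^2$ systems by means of finite sets of saddles, and proved that there are at most two on $3$-dimensional nilmanifolds other than $\T^3$. S.~Gan, Y.~Tong and J.~Yang \cite{GTY} extended the results of \cite{HHTU,UVY} to class $C^1$. Without accessibility there are partial results, all in class $C^2$. J.~Rocha and A.~Tahzibi \cite{RT} treated systems on $\T^3$ having a periodic center leaf which is Morse--Smale or has irrational rotation number. A.~Tahzibi and R.~Cubas \cite{TC} obtained at most two measures when the manifold is the only compact invariant $u$-saturated set. They also point out that an argument of S.~Gan and Y.~Shi may give this bound for accessible transitive systems that preserve the center orientation. For transitive systems on $\T^3$, J.~Crisostomo and R.~Cubas \cite{CC} showed that at most two maximizing measures have zero center exponent, and that there are two or three in total if a periodic $su$-torus carries a hyperbolic one. They asked whether three is always an upper bound.

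Following \cite{TC}, we say that a $C^1$ partially hyperbolic diffeomorphism $f:M\to M$ is a \emph{virtual skew product} if it is dynamically coherent and lifts to a finite cover where the center leaves form a circle bundle and the map induced on the base is transitive. The dimension of $M$ is arbitrary. In dimension three, this only means that there is an invariant center foliation by circles. A \emph{periodic $su$-leaf} is a compact accessibility class that meets each center leaf in a finite set and is invariant under an iterate of $f$. Accessible systems have none.

\begin{theorem}\label{main}
Let $f$ be a virtual skew product. Exactly one of the following holds.
\begin{enumerate}
\item There is no periodic $su$-leaf and there is a unique maximizing measure. Its center exponent is zero and its center conditional measures have no atoms. It is Bernoulli if and only if no irrational rotation is a topological factor of $f$.
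\item There is no periodic $su$-leaf and there are finitely many maximizing measures, all hyperbolic. The numbers $n^+$ and $n^-$ of those with positive and negative center exponent satisfy $n^\pm\ge1$ and $|n^+-n^-|\le1$. They are equal if $f$ preserves an orientation of $E^c$.
\item There are periodic $su$-leaves. The orbit of each of them carries exactly one maximizing measure, and all other maximizing measures are hyperbolic. The set of maximizing measures is compact. Each of its accumulation points has zero center exponent and is carried by the orbit of a periodic $su$-leaf.
\end{enumerate}
In cases (2) and (3), every maximizing measure is Bernoulli up to a period, that is, its ergodic components for some iterate of $f$ are Bernoulli.
\end{theorem}

If $f$ is accessible, case (3) does not occur and no irrational rotation is a factor, so we recover the dichotomy of \cite{HHTU}. In case (3) there may be infinitely many maximizing measures, as for the product of an Anosov map and the identity of the circle. Transitivity rules this out.

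\begin{theorem}\label{transitive}
A topologically transitive virtual skew product $f$ has at most three maximizing measures. If it has three, then two of them are carried by orbits of periodic $su$-leaves, the third is hyperbolic, and $f$ preserves no orientation of $E^c$.

In particular, if $f$ is transitive and has no periodic $su$-leaf (for instance, if it is accessible), then it has either one maximizing measure, with zero center exponent, or exactly two, with center exponents of opposite signs. If moreover $f$ is topologically mixing, these measures are Bernoulli.
\end{theorem}

Thus the question of \cite{CC} has a positive answer and that of \cite[Section 8.3]{HHTU} has a negative answer, in every dimension and in class $C^1$. Without transitivity, finiteness can be checked on a single leaf.

\begin{theorem}\label{oneleaf}
If some periodic center leaf of a virtual skew product contains only finitely many periodic points (possibly none), then there are finitely many maximizing measures.
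\end{theorem}

The bound of Theorem \ref{transitive} is attained. Moreover, the finiteness in \cite{HHTU} does not extend to compact center leaves of higher dimension.

\begin{theorem}\label{examples}
\begin{enumerate}
\item There is a transitive $C^\infty$ virtual skew product on $\T^3$ with exactly three maximizing measures.
\item There is an accessible, dynamically coherent, partially hyperbolic $C^\infty$ diffeomorphism of $\T^4$ whose center leaves are $2$-tori and which has uncountably many maximizing measures.
\end{enumerate}
\end{theorem}

The first example is a variant of those in \cite{Kan,CGS}, and we include it for completeness.

Outside case (1), the maximizing measures have finitely many atoms on almost every center leaf, and this orders them cyclically. The twin measure construction of \cite{HHTU} provides each hyperbolic measure with two neighbours. A similar alternation of attracting and repelling measures was found by V.~Kleptsyn and D.~Volk \cite{KV} for step skew products on the interval. The main new step is Proposition \ref{key}: if recurrent points are dense and there are at least three measures, then of any two neighbours at least one is carried by $su$-leaves.

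Sections \ref{prelim} and \ref{quotient} contain definitions and the reduction to an oriented circle bundle. Section \ref{structure} studies center disintegrations. Theorem \ref{main} is proved in Sections \ref{rigidity} and \ref{atomic}, Theorems \ref{transitive} and \ref{oneleaf} in Section \ref{count}, and Theorem \ref{examples} in Section \ref{ex}. Section \ref{questions} lists what remains open.

\section{Dynamic preliminaries}\label{prelim}

\subsection{Partial hyperbolicity}
Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if there is an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nontrivial bundles such that, for some Riemannian metric and all unit vectors $v^\sigma\in E^\sigma_x$,
$$\|Df v^s\|<\min(1,\|Dfv^c\|),\qquad \max(1,\|Dfv^c\|)<\|Dfv^u\|.$$
It is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations. When $\dim E^c=1$, the center exponent of an ergodic measure $\mu$ is $\lambda_c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu$, and $\mu$ is \emph{hyperbolic} if $\lambda_c(\mu)\ne0$.

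\subsection{Accessibility}
A set is \emph{$s$-saturated} (\emph{$u$-saturated}) if it is a union of strong stable (strong unstable) leaves, and \emph{$su$-saturated} if it is both. The minimal nonempty $su$-saturated sets are the \emph{accessibility classes}, and $f$ is \emph{accessible} if there is only one.

\subsection{Compact center leaves}
If $\dim M=3$ and $f$ has an invariant center foliation by circles, then $f$ is dynamically coherent and is finitely covered by a circle bundle over a map conjugate to a hyperbolic automorphism of $\T^2$ \cite{BB,Bohnet,Go}; see also \cite[Theorem 3]{HHTU}. So $f$ is a virtual skew product. The same is true in any dimension if $f$ is dynamically coherent, its center leaves are circles and $\dim E^u=1$ \cite{Bohnet,DM}.

\subsection{The Bernoulli property}
Factors and roots of Bernoulli systems are Bernoulli \cite{Or}. By D.~Rudolph's theorems, a finite extension of a Bernoulli system is Bernoulli if all its iterates are ergodic \cite{Ru1}, and an extension by circle rotations is Bernoulli if it is weakly mixing \cite{Ru2}.

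\section{The quotient dynamics}\label{quotient}

Until Section \ref{ex}, $f$ is a virtual skew product.

\subsection{Passing to a cover}
Every finite index subgroup of $\pi_1(M)$ contains a characteristic one of finite index. Hence there is a connected finite regular cover $X\to M$ to which $f$ lifts and on which the center leaves form an oriented circle bundle $\pi:X\to B$. Write $C_b=\pi^{-1}(b)$. Let $G$ be the deck group and $\Gamma$ the group of all lifts of all iterates of $f$. Fix a lift $g$ of a positive iterate of $f$ that is central in $\Gamma$ and preserves the orientation of the fibers. The group $\langle g\rangle$ has finite index in $\Gamma$. Let $\beta:B\to B$ be the map induced by $g$.

Recurrence passes to iterates and to finite covers. Indeed, if $z\in X$ covers a recurrent point of $f$, then $\gamma z\in\omega_g(z)$ for some $\gamma\in G$, so $\gamma^jz\in\omega_g(z)$ for all $j\ge1$, and $z$ is recurrent. For the same reason the recurrent points of $\beta$ are dense in $B$.

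\subsection{Holonomies and boxes}
We use the following standard facts \cite{BB,Go,TY}. The map $\beta$ is a hyperbolic homeomorphism, that is, it is expansive and has local product structure. Denote its stable and unstable sets by $W^s(b)$ and $W^u(b)$. For $b'\in W^\sigma(b)$, $\sigma=s,u$, sliding along strong leaves defines an orientation preserving homeomorphism $H^\sigma_{b,b'}:C_b\to C_{b'}$. These \emph{holonomies} commute with $g$, and depend continuously on $(b,b')$ for $b'\in W^\sigma_{loc}(b)$.

Since $B$ is connected and recurrent points are dense, $\beta$ is topologically mixing. Therefore \cite[Chapter 7]{Ruelle} all stable and unstable sets are dense, and $\beta$ has a unique maximizing measure $\nu$. This measure is Bernoulli and fully supported, and there is a Markov partition whose boundary has measure zero. Each point of $B$ lies in an open \emph{box} $P=P^u\times P^s$, in which the sets $P^u\times\{y\}$ and $\{x\}\times P^s$ are local unstable and stable sets and $\nu$ is equivalent to a product measure. For $(x_0,y_0)\in P$, the map
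\begin{equation}\label{chart}
(x,y,t)\mapsto H^s_{(x,y_0),(x,y)}H^u_{(x_0,y_0),(x,y_0)}(t)
\end{equation}
is a homeomorphism from $P\times C_{(x_0,y_0)}$ onto $\pi^{-1}(P)$. By connectedness, any two fibers are related by a composition of holonomies.

\subsection{Reduction}
Iterates of fibers have bounded length, so $\pi$ preserves the entropy of every invariant measure \cite{LW}. Hence the maximizing measures of $g$ form the nonempty set
$$\E=\{\mu \text{ ergodic for } g:\ \pi_*\mu=\nu\}.$$
The finite group $\Gamma/\langle g\rangle$ acts on $\E$ and preserves the sign of $\lambda_c$. Finite covers preserve entropy, and $f$-invariant measures on $M$ correspond to $\Gamma$-invariant measures on $X$. Averaging over an orbit and projecting to $M$ therefore gives a bijection
\begin{equation}\label{bij}
\E/\Gamma\ \longrightarrow\ \{\text{maximizing measures of }f\}.
\end{equation}

Every statement below about $g$ has a counterpart for $g^{-1}$, obtained by exchanging $s$ and $u$ and changing the sign of $\lambda_c$. We use both.

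\section{Structure of maximizing measures}\label{structure}

\subsection{Invariant disintegrations}
For $\mu\in\E$, let $(\mu_b)$ be its conditional measures on the fibers. We say that $\mu$ is \emph{$s$-invariant} if $(H^s_{b,b'})_*\mu_b=\mu_{b'}$ for all $b,b'$ in a set of full measure with $b'\in W^s(b)$. In that case we use the holonomies to define $\mu_b$ on the whole of almost every stable set. We define $u$-invariance in the same way. The next lemma is the usual Hopf argument (compare \cite{AV}).

\begin{lemma}\label{hopf}
If $\mu\in\E$ is $u$-invariant, then $\supp\mu$ is $u$-saturated. If it is also $s$-invariant, then $(\mu_b)$ has a continuous version, defined on all of $B$ and invariant under $g$ and all holonomies.
\end{lemma}

\begin{proof}
Work in a box. For almost every $y$, we have $\supp\mu_{(x,y)}\subset\supp\mu$ for almost every $x$, and hence by continuity of $H^u$ for every $x$. The union of these supports is $u$-saturated in the box and has full measure there. So its closure, which is the part of $\supp\mu$ over the box, is also $u$-saturated in the box. This proves the first claim.

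For the second, let $\mu^s_b$ and $\mu^u_b$ be the versions extended along stable and unstable sets. Choose $y_0$ such that $\mu^s_{(x,y_0)}=\mu^u_{(x,y_0)}$ for almost every $x$. Then $(H^s_{(x,y_0),(x,y)})_*\mu^u_{(x,y_0)}$ is a continuous version on the box, invariant under local stable holonomies. In the same way there is one invariant under local unstable holonomies. Since $\nu$ has full support, all continuous versions agree and are $g$-invariant. Iterating gives invariance under all holonomies.
\end{proof}

\subsection{The invariance principle}
Part (a) below is the invariance principle of Ledrappier \cite{Led} and Avila--Viana \cite{AV}, proved in class $C^1$ in \cite{GTY}. We also need part (b), so we give a direct proof of both. It adapts an argument of D.~Malicet \cite{Mal} for random circle homeomorphisms. We write $|I|$ for the length of a center arc $I$.

\begin{proposition}\label{IP}
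Suppose that $\mu\in\E$ is not $s$-invariant. Then
\begin{enumerate}
\item[(a)] $\lambda_c(\mu)<0$;
\item[(b)] $\mu$ is not carried by an $s$-saturated set that meets every fiber in a countable set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ be the partition (mod $0$) of $B$ into the local stable sets of the Markov rectangles, so that $\beta(\xi(b))\subset\xi(\beta b)$. Let $\nu^\xi_b$ be the conditional measures of $\nu$, and define probabilities on $C_b$ by
$$m_b=\int (H^s_{b',b})_*\mu_{b'}\,d\nu^\xi_b(b'),\qquad m'_b=(g^{-1})_*m_{\beta b}.$$
Choose measurably a point $b^*$ in each element $\xi(b)$, and put $\ell(I)=|H^s_{b,b^*}I|$ for arcs $I\subset C_b$. Then $\ell(I)$ is small if and only if $|I|$ is small, uniformly in $b$, and $\ell(C_b)\le L$ for a constant $L$.

Call an object \emph{adapted} if it is invariant under the stable holonomies between fibers over the same element of $\xi$. The families $m$, $m'$ and $\ell$ are adapted. For an adapted function $\Phi$,
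\begin{equation}\label{adapted}
\int\Phi\,d\mu=\iint\Phi\,dm_b\,d\nu(b).
\end{equation}

\emph{Step 1: $m_b\ne m_b'$ on a set of positive measure.} Otherwise $m_b=g^n_*m_{\beta^{-n}b}$ for all $n$. The right side is the average of $(H^s_{b',b})_*\mu_{b'}$ over the element of $\beta^n\xi$ containing $b$. These partitions increase and their diameters tend to zero. By martingale convergence and continuity of $H^s$, the averages converge to $\mu_b$ almost everywhere. So $\mu_b=m_b$ is adapted. For typical $b$ and any $b'\in W^s(b)$, we have $\beta^nb'\in\xi(\beta^nb)$ for some $n$. Hence $\mu$ is $s$-invariant, a contradiction.

\emph{Step 2: contraction of mass.} For $z\in C_b$ let
$$Q_\varepsilon(z)=\sup\{m_b'(I)/m_b(I):\ I\ni z\text{ an open arc},\ \ell(I)\le\varepsilon\}.$$
This function is adapted. Every finite family of arcs has a subfamily with the same union and multiplicity at most $2$. This gives the maximal inequality $m_b\{Q_\varepsilon>t\}\le2/t$, so $\log^+Q_\varepsilon$ is integrable. By the differentiation theorem on the line, as $\varepsilon\to0$ the function $Q_\varepsilon$ decreases $m_b$-almost everywhere to the density $J$ of the absolutely continuous part of $m'_b$ with respect to $m_b$. By Jensen's inequality $\int\log J\,dm_b\le0$, with equality only if $m_b'=m_b$. Step 1, \eqref{adapted} and monotone convergence now give $\varepsilon,c>0$ with $\int\log Q_\varepsilon\,d\mu<-c$.

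\emph{Step 3: contraction of length.} Put $r_n=e^{-cn/2}$. Let $E_n$ be the union of all open arcs $I\subset C_b$, $b\in B$, with $\ell(I)>r_n$ and $m_b(I)\le r_n^2$. The same covering argument gives $m_b(E_n)\le2Lr_n$. As $E_n$ is adapted, $\mu(E_n)\le 2Lr_n$. By the Borel--Cantelli lemma and Birkhoff's theorem, for $\mu$-almost every $z\in C_b$ there is $N$ such that for $n\ge N$
$$g^nz\notin E_n,\qquad \prod_{j<n}Q_\varepsilon(g^jz)\le r_n^2,\qquad r_n\le\varepsilon .$$
Choose an open arc $I\ni z$ with $\ell(g^jI)\le\varepsilon$ for $0\le j< N$. By induction on $n\ge N$,
\begin{equation}\label{contr}
m_{\beta^nb}(g^nI)\le r_n^2\quad\text{and hence}\quad \ell(g^nI)\le r_n .
\end{equation}

\emph{Proof of (a).} We have $|g^nI|\to0$. As the center derivative is uniformly continuous, $\frac1n\log|g^nI|\to\lambda_c(\mu)$. By \eqref{contr}, $g^nI$ has an image of length at most $r_n$ under a local stable holonomy. Apply $g^k$ to both arcs. The endpoints of $g^{n+k}I$ are then at distance at most $K\theta^k+\Lambda^kr_n$, for constants $K$ and $\theta<1<\Lambda$. For large $n$ this arc is short, so its length is at most twice that distance. Take $k=\lfloor\kappa n\rfloor$ with $\kappa>0$ and $\Lambda^\kappa<e^{c/2}$. Then $|g^{n+k}I|$ decays exponentially, so $\lambda_c(\mu)<0$.

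\emph{Proof of (b).} By \eqref{contr}, the adapted function $z\mapsto m_{\pi z}(\{z\})$ tends to zero along $\mu$-almost every orbit. By recurrence it vanishes $\mu$-almost everywhere, so by \eqref{adapted} almost every $m_b$ has no atoms. But an $s$-saturated set $D$ carrying $\mu$ satisfies $m_b(D\cap C_b)=1$ for almost every $b$.
\end{proof}

In particular, $\lambda_c(\mu)\ge0$ implies $s$-invariance, and $\lambda_c(\mu)\le0$ implies $u$-invariance.

\subsection{Atoms}
The function $z\mapsto\mu_{\pi z}(\{z\})$ is invariant. So for $\mu\in\E$, either almost every $\mu_b$ has no atoms, or almost every $\mu_b$ is equidistributed on $k$ points, with $k$ constant. In the second case we call $\mu$ \emph{atomic}. Say that an arc $I$ \emph{shrinks} if $|g^nI|\to0$ as $n\to+\infty$.

\begin{lemma}\label{atoms}
If $\mu\in\E$ and $\lambda_c(\mu)<0$, then $\mu$-almost every point lies in an open arc that shrinks, and $\mu$ is atomic.
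\end{lemma}

\begin{proof}
The first claim follows from Birkhoff's theorem and the uniform continuity of the center derivative. Hence there are $\delta>0$, a sequence $\varepsilon_n\downarrow0$ and a set $S$ with $\mu(S)>0$ such that each $z\in S$ lies in an arc $I$ with $\mu_{\pi z}(I)\ge\delta$ and $|g^nI|\le\varepsilon_n$ for all $n$. Let $F_n$ be the set of points $w$ whose center $\varepsilon_n$-neighbourhood has $\mu_{\pi w}$-measure at least $\delta$. These sets decrease, and $F_n\supset g^nS$. So $\bigcap F_n$ has positive measure, and it consists of atoms.
\end{proof}

\section{Rigidity and zero center exponent}\label{rigidity}

In this section we assume that some $\mu\in\E$ is not atomic. By Lemma \ref{atoms}, $\lambda_c(\mu)=0$. By Proposition \ref{IP} and Lemma \ref{hopf}, $(\mu_b)$ has a continuous version invariant under all holonomies. In particular no $\mu_b$ has atoms.

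\subsection{Rigidity}
As in \cite{HHTU}, we use $\mu_b$ to measure angles. Let $h:X\to\hat X$ be the quotient map that collapses the closure of each component of $C_b\setminus\supp\mu_b$. Given a continuous local section $\tau$ of $\pi$, the function $\mu_b([\tau(b),t])$ mod $1$ is a continuous fiber coordinate on $\hat X$. Two such coordinates differ by a rotation on each fiber. So $\hat X$ is a principal circle bundle over $B$. The map $g$ induces a homeomorphism $\hat g$ that commutes with the circle action $(\rho_\theta)$, and the holonomies descend to $\hat X$. The measure $\hat\mu=h_*\mu$ has Haar conditional measures. On each fiber, $h$ is one-to-one outside the preimage of a countable set, so $(g,\mu)$ and $(\hat g,\hat\mu)$ are isomorphic.

\subsection{Uniqueness}
We use Furstenberg's argument \cite{Fu}. If $\eta\in\E$, then $\hat\mu=\int(\rho_\theta)_*h_*\eta\,d\theta$ is an average of $\hat g$-invariant measures. Since $\hat\mu$ is ergodic, almost all of them equal $\hat\mu$. So $h_*\eta=\hat\mu$, and therefore $\eta=\mu$. Thus $\E=\{\mu\}$. The ergodic components of $\mu$ for $g^n$ also project to $\nu$ and are not atomic, so the same argument shows that $\mu$ is ergodic for every $g^n$.

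\subsection{The Bernoulli property}
If $\hat\mu$ is weakly mixing, it is Bernoulli by Rudolph's theorem. Taking a root and a factor, so is the maximizing measure of $f$. In this case no irrational rotation is a factor of $f$.

Otherwise there is an eigenfunction $\psi$ of $\hat g$ with $|\psi|=1$ whose eigenvalue is not a root of unity. Eigenvalues are simple, so we may take $\psi\circ\rho_\theta=e^{2\pi i n\theta}\psi$ for an integer $n$. Since $\nu$ is weakly mixing, $n\neq0$. By Lusin's theorem, $\psi$ is continuous over a compact set $K\subset B$ with $\nu(K)>1/2$. Two typical points $b,b'$ of the same stable set visit $K$ simultaneously infinitely often. For $z$ over $b$ and $z'=H^s_{b,b'}z$, the number $|\psi(\hat g^jz)-\psi(\hat g^jz')|$ does not depend on $j$ and tends to zero along these visits. So it is zero. The same holds for $H^u$. The proof of Lemma \ref{hopf}, applied to the $|n|$-point sets $\{\psi=1\}$ in the fibers, shows that $\psi$ has a continuous version.

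The group $\Gamma$ preserves $\mu$, so it acts on $\hat X$, preserving $\hat\mu$ and commuting with $\hat g$. Hence each of its elements multiplies $\psi$ by a constant. The function $(\psi\circ h)^{|G|}$ then descends to $M$ and semiconjugates $f$ to an irrational rotation. This proves the Bernoulli criterion in case (1) of Theorem \ref{main}.

A semiconjugacy to a rotation is constant on strong leaves. So this last alternative cannot occur if $f$ is accessible. Nor can it occur if $f$ is topologically mixing.

\section{The atomic cases}\label{atomic}

We now assume that every element of $\E$ is atomic.

\subsection{The cyclic order}
Let $\mu\ne\eta$ be in $\E$. Their atoms are distinct on almost every fiber. Consider the atoms of $\mu$ that are followed, among the atoms of both measures, by an atom of $\eta$. They form an invariant set of positive, hence full, $\mu$-measure. The same holds with $\mu$ and $\eta$ exchanged. So the atoms alternate, and all elements of $\E$ have the same number $k$ of atoms per fiber. It follows that every measurable invariant family of $k$-point subsets of the fibers is the family of atoms of an element of $\E$.

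Let $(\mu,\eta)_b\subset C_b$ be the union of the $k$ open arcs going from an atom of $\mu$ to the next atom of $\eta$. The union $(\mu,\eta)$ of these sets is invariant. So a third measure $\zeta\in\E$ gives full mass to exactly one of $(\mu,\eta)$ and $(\eta,\mu)$. This defines a cyclic order on $\E$, namely the order in which the atoms appear on a typical fiber. Each element of $\Gamma$ preserves or reverses this order, according to its effect on the orientation of the fibers. We speak of the left and right endpoints of an arc with respect to this orientation.

\subsection{Neighbours}
The next lemma refines the twin measure construction of \cite{HHTU}.

\begin{lemma}\label{twin}
If $\mu\in\E$ and $\lambda_c(\mu)<0$, then $\mu$ has an immediate successor $\mu_+\neq\mu$ and an immediate predecessor $\mu_-\ne\mu$ in $\E$, and $\lambda_c(\mu_\pm)\ge0$. For $\mu$-almost every $a$, the arc $[a,w]$ shrinks for every $w$ between $a$ and the next atom of $\mu_+$.
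\end{lemma}

\begin{proof}
For $\eta\in\E$, the length of the arc from an atom $a$ of $\mu$ to the next atom of $\eta$ is a positive function of $a$. By recurrence, this arc does not shrink for typical $a$.

Let $a'$ be the next atom of $\mu$ after $a$, and let $r(a)$ be the supremum of the $w\in(a,a')$ such that $[a,w]$ shrinks. By Lemma \ref{atoms}, $r(a)\ne a$. Also $r(a)\neq a'$: otherwise $[a,a']$ would shrink, since $a'$ has a shrinking neighbourhood. The points $r(a)$ form an invariant family of $k$-point sets, so they are the atoms of some $\mu_+\in\E$. By the first paragraph, no element of $\E$ lies between $\mu$ and $\mu_+$. The point $r(a)$ has no shrinking neighbourhood, so $\lambda_c(\mu_+)\ge0$. Reversing the orientation gives $\mu_-$.
\end{proof}

\subsection{Flat measures}
Call an atomic measure in $\E$ \emph{flat} if it is both $s$-invariant and $u$-invariant. By Proposition \ref{IP}, a measure that is not flat is hyperbolic.

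By Lemma \ref{hopf}, the support of a flat measure is an $su$-saturated $k$-sheeted cover of $B$. Over a box, each sheet lies in one accessibility class, by \eqref{chart}. So the support is a finite union of compact accessibility classes, which project to periodic $su$-leaves of $f$. Distinct flat measures have disjoint supports, since a nonempty intersection would be $su$-saturated and would meet every fiber.

Conversely, let $K\subset X$ be the preimage of the orbit of a periodic $su$-leaf. It is compact and invariant, and meets every fiber in a nonempty finite set. So it carries an element of $\E$, which is necessarily atomic. In particular, there are no periodic $su$-leaves in the situation of Section \ref{rigidity}. By Proposition \ref{IP}(b), every element of $\E$ carried by $K$ is flat. The group $\Gamma$ permutes the accessibility classes in $K$ transitively, so these measures form a single $\Gamma$-orbit. Hence \eqref{bij} matches the $\Gamma$-orbits of flat measures with the orbits of periodic $su$-leaves.

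\subsection{Compactness}

\begin{lemma}\label{compact}
The set $\E$ is compact. Its accumulation points are flat and have zero center exponent.
\end{lemma}

\begin{proof}
Let $\mu_0,\mu_1,\dots$ be distinct elements of $\E$. Cut the cyclic order at $\mu_0$ and pass to a monotone subsequence, say an increasing one. For consecutive atoms $a,a'$ of $\mu_0$, the atom of $\mu_n$ in $(a,a')$ increases to a point of $(a,a']$. These limits form an invariant family of $k$-point sets, so they are the atoms of some $\mu\in\E$. By dominated convergence, $\mu_n\to\mu$. By construction $\mu$ has no immediate predecessor. Lemma \ref{twin}, for $g$ and $g^{-1}$, gives $\lambda_c(\mu)=0$. So $\mu$ is flat.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
If some element of $\E$ is not atomic, we have shown that case (1) holds. Suppose that all are atomic. If one of them is flat, the last two subsections give case (3).

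If none is flat, then $\E$ is finite by Lemma \ref{compact} and all its elements are hyperbolic. By Lemma \ref{twin}, $\E$ has at least two elements and the signs of $\lambda_c$ alternate along the cyclic order. So $\E$ is the vertex set of a cycle whose vertices have alternating signs, and $\Gamma$ acts on this cycle preserving signs. The quotient is a cycle with alternating signs if $\Gamma$ preserves the orientation, and a path with alternating signs otherwise. By \eqref{bij}, this gives case (2).

Finally, let $\mu\in\E$ be atomic. For each $n$, it has at most $k$ ergodic components for $g^n$. Choose $n$ for which their number is largest. Each component is then a finite extension of $(\beta^n,\nu)$ all of whose iterates are ergodic, so it is Bernoulli. The projections to $M$ are factors, so they are Bernoulli as well. \qed

\section{Proof of Theorems \ref{transitive} and \ref{oneleaf}}\label{count}

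Both theorems are clear in case (1) of Theorem \ref{main}, so we continue to assume that all elements of $\E$ are atomic.

\subsection{Barriers}
The product structure of $\nu$ turns the measurable order of $\E$ into a statement about supports.

\begin{lemma}\label{barrier}
Let $\mu_1\ne\mu_2$ in $\E$ be $u$-invariant and put $R_b=(\mu_1,\mu_2)_b$. Let $\eta\in\E$ be $s$-invariant, with $\eta_b(R_b)=0$ almost everywhere. Then, for almost every $b$,
$$H^u_{b,b'}(R_b)\cap\supp\eta=\emptyset\qquad\text{for all } b'\in W^u(b).$$
\end{lemma}

\begin{proof}
Work in a box $P$, with $R$ extended along unstable sets and $\eta$ along stable sets. For almost every $y_0$ we have $\eta_{(x,y_0)}(R_{(x,y_0)})=0$ for almost every $x$. Fix such a $y_0$, and let $U$ be the image of $P\times R_{(x_0,y_0)}$ under \eqref{chart}. This set is open. Its fiber over $(x,y)$ is $H^s_{(x,y_0),(x,y)}R_{(x,y_0)}$, so the $s$-invariance of $\eta$ gives $\eta(U)=0$. Therefore $U\cap\supp\eta=\emptyset$. Covering $B$ by finitely many boxes, we get the claim for all $b'$ in a local unstable set of $b$ of uniform size. Apply this to $\beta^{-n}b$ for all $n\ge0$ and iterate forward.
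\end{proof}

The next lemma is a version of a classical argument of M.~Brin \cite{Brin}.

\begin{lemma}\label{interior}
Suppose that the recurrent points of $g$ are dense. Let $Z\subset X$ be compact, invariant and $u$-saturated. Then $\inte Z$ is $s$-saturated and contains every open center arc contained in $Z$.
\end{lemma}

\begin{proof}
Let $J\subset Z\cap C_{(x_0,y_0)}$ be an open arc, and let $U$ be the image of $P\times J$ under \eqref{chart}. Every point of the open set $U$ lies on the strong stable leaf of a point of $Z$. So the recurrent points of $U$ belong to $Z$, and hence $U\subset Z$. Thus $\inte Z$ contains $J$ and its images under local stable holonomies of a uniform size. Since $\inte Z$ is invariant, it is $s$-saturated.
\end{proof}

\subsection{Neighbours in a recurrent system}

\begin{proposition}\label{key}
Suppose that the recurrent points of $g$ are dense and that $\#\E\ge3$. If $\eta$ is the immediate successor of $\mu$ in $\E$, then $\mu$ or $\eta$ is flat.
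\end{proposition}

\begin{proof}
Suppose that neither is flat. Then both are hyperbolic, and their exponents have opposite signs by Lemma \ref{twin}. Reversing the orientation and exchanging their names if necessary, we may assume that $\lambda_c(\mu)<0<\lambda_c(\eta)$. Thus $\mu$ is $u$-invariant but not $s$-invariant, and $\eta$ is $s$-invariant but not $u$-invariant.

Let $\alpha$ be the immediate predecessor of $\mu$, and $\omega$ the immediate successor of $\eta$. By Lemma \ref{twin} and Proposition \ref{IP}, $\alpha$ is $s$-invariant and $\omega$ is $u$-invariant. Since $\#\E\ge3$, we have $\alpha\ne\eta$ and $\omega\neq\mu$.

\emph{Step 1: $\eta(\supp\mu)=0$.} The measure $\mu$ gives no mass to $(\eta,\alpha)$. By Lemma \ref{barrier} for $g^{-1}$, the set $(\eta,\alpha)_b$ misses $\supp\mu$ for almost every $b$. If $\eta(\supp\mu)>0$, then $\eta(\supp\mu)=1$ by ergodicity. Almost every atom of $\eta$ is then the left endpoint of a component of $C_b\setminus\supp\mu$. These endpoints form a $u$-saturated set with countable fibers. By Proposition \ref{IP}(b) for $g^{-1}$, $\eta$ is $u$-invariant, a contradiction.

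\emph{Step 2: a saturated set $Z$.} The measure $\eta$ gives no mass to $(\omega,\mu)$. Let $\mathcal A$ consist of the components of $(\omega,\mu)_b$, for $b$ in a suitable invariant set of full measure, and of all their images under unstable holonomies. By Lemmas \ref{barrier} and \ref{hopf}, every arc of $\mathcal A$ misses $\supp\eta$ and has its right endpoint in $\supp\mu$. Let $Z$ be the closure of the union of these arcs. It is compact, invariant and $u$-saturated.

\emph{Step 3: $(\mu,\eta)_b\not\subset Z$ for almost every $b$.} Let $z\in C_b$ be a typical atom of $\eta$. By Step 1, $z\in\supp\eta\setminus\supp\mu$. Choose $w\in(\mu,\eta)_b$ just to the left of $z$, so that $[w,z]$ misses $\supp\mu$.

Suppose that $w\in Z$. Then $w=\lim w_n$, where $w_n\in J_n\in\mathcal A$ and $J_n\subset C_{b_n}$. Moving $J_n$ by a short unstable holonomy, we may assume that $b_n\in W^s_{loc}(b)$. The points $z_n=H^s_{b,b_n}z$ converge to $z$, and they lie in $\supp\eta$ because this set is $s$-saturated. For large $n$, the arc $[w_n,z_n]$ misses $\supp\mu$, so it does not contain the right endpoint of $J_n$. Therefore $z_n\in J_n$. This is impossible, since $J_n$ misses $\supp\eta$.

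\emph{Step 4: $(\mu,\eta)_b\subset Z$ for almost every $b$.} By Lemma \ref{interior}, $\inte Z$ is $s$-saturated and contains $(\omega,\mu)_b$ for almost every $b$. If $\mu(\inte Z)=0$, then almost every atom of $\mu$ is the right endpoint of a component of $C_b\cap\inte Z$. These endpoints form an $s$-saturated set with countable fibers. By Proposition \ref{IP}(b), $\mu$ would be $s$-invariant, which is false.

So $\mu(\inte Z)>0$, and a typical atom $a$ of $\mu$ visits a fixed compact subset of $\inte Z$ infinitely often. Let $w$ lie between $a$ and the next atom of $\eta$. By Lemma \ref{twin}, $[a,w]$ shrinks. Hence $g^nw\in Z$ for some $n$, and so $w\in Z$.

Steps 3 and 4 contradict each other.
\end{proof}

\subsection{Proof of Theorem \ref{transitive}}
Since $f$ is transitive, the recurrent points of $g$ are dense and $\Gamma$ has a dense orbit in $X$.

Suppose first that there is no flat measure. Then $\E$ is finite, and Proposition \ref{key} gives $\#\E=2$. The two exponents have opposite signs, so $f$ has exactly two maximizing measures. If $f$ is mixing, this applies to every iterate of $f$. Both measures are then ergodic for every iterate. As they are Bernoulli up to a period, they are Bernoulli.

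Suppose now that there are flat measures. The supports of any $n$ of them cut $X$ into $n$ disjoint, nonempty, open, $g$-invariant \emph{regions}, one between each measure and the next. (For $n=1$ the region is the complement of the support.) The dense $\Gamma$-orbit is a union of at most $[\Gamma:\langle g\rangle]$ orbits of $g$, and each region contains one of them. So there are finitely many flat measures. Consider the regions defined by all of them. The group $\Gamma$ permutes these regions, and it does so transitively because it has a dense orbit.

Every flat measure is an end of a region, and each region has two ends. So the flat measures form at most two $\Gamma$-orbits. If $f$ preserves an orientation of $E^c$, they form only one: $\Gamma$ then preserves the cyclic order, and every flat measure is the left end of a region.

Every other element of $\E$ is hyperbolic and is carried by one region. Suppose that a region carries two of them. The one further to the left has an immediate successor, by Lemma \ref{twin}. This successor is carried by the same region, so it is not flat. Since $\#\E\ge3$, this contradicts Proposition \ref{key}. So each region carries at most one element of $\E$, and the measures that are not flat form at most one $\Gamma$-orbit. The theorem follows from \eqref{bij}. \qed

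\subsection{Proof of Theorem \ref{oneleaf}}
Suppose that $\E$ is infinite. We claim that infinitely many of its elements have pairwise disjoint supports. This is clear if infinitely many are flat. Otherwise, replacing $g$ by $g^{-1}$ if necessary, infinitely many have negative exponent. Among these choose an infinite family for which the triples $\{\mu_-,\mu,\mu_+\}$ are pairwise disjoint.

For each $\mu$ in this family, $\mu_\pm$ are distinct and $s$-invariant. By Lemma \ref{barrier} for $g^{-1}$, $\supp\mu$ misses $(\mu_+,\mu_-)_b$ for almost every $b$. So the supports of two members of the family are disjoint over almost every $b$. Their intersection is compact and $u$-saturated. Unstable sets are dense in $B$, so if the intersection were nonempty it would meet every fiber. This proves the claim.

Each support meets every fiber. So the return map of every periodic fiber has infinitely many disjoint nonempty compact invariant sets. An orientation preserving circle homeomorphism with this property has rational rotation number, and each of these sets contains a periodic point. Hence every periodic center leaf of $f$ contains infinitely many periodic points. \qed

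\section{Proof of Theorem \ref{examples}}\label{ex}

\subsection{Three maximizing measures}
Let $\chi:\R\to[-1,1]$ be smooth and nondecreasing, with $\chi(s)=\pm1$ for $\pm s\ge1$. Fix an irrational $\varepsilon\in(0,1)$. Let $A$ be a hyperbolic automorphism of $\T^2$ with distinct fixed points $p$ and $q$. Let $\varphi:\T^2\to[-1,1]$ be smooth, with zero mean, $\varphi(p)=-1$ and $\varphi(q)=1$. On $\T^2\times(\R\cup\{\infty\})\cong\T^3$ define
$$f(x,t)=\bigl(Ax,\,-t\,e^{\varphi(x)+\varepsilon\chi(\log|t|)}\bigr).$$
This is a $C^\infty$ diffeomorphism. Its fiber derivatives and their inverses are bounded independently of $A$ and $\varphi$, so it is a virtual skew product if $A$ is sufficiently hyperbolic. The tori $t=0$ and $t=\infty$ each carry a maximizing measure with center exponent $-\varepsilon$. By Lemma \ref{twin} there is a third one. By Theorem \ref{transitive}, it remains to prove that $f$ is transitive.

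The map $f$ exchanges the regions $t>0$ and $t<0$. In the coordinate $s=\log|t|$, it acts as $K(x,s)=(Ax,s+\varphi(x)+\varepsilon\chi(s))$. So it suffices to show that $K^2$ is transitive. Take points $(x,s)$ and $(y,s')$ with $x\in W^s(p)$ and $y\in W^u(q)$; both kinds of points are dense. Fix $z\in W^u(p)\cap W^s(q)$. For large $n$ and $m$, let $w_0,\dots,w_{2n+2m}$ be an orbit of $A$ shadowing
$$x,\dots,A^{n-1}x,\quad A^{-n}z,\dots,A^{m-1}z,\quad A^{-m}y,\dots,y .$$
The sum of the shadowing errors tends to zero as $n,m\to\infty$.

Iterate $(w_0,s)$ forward $2n$ times, and $(w_{2n+2m},s')$ backward $2m$ times. After a bounded number of steps, both orbits stay in the region $s<-2$, where $K$ acts on the fibers by translations. So the two points reached over $w_{2n}$ have second coordinates
$$-2n(1+\varepsilon)+c_1+o(1)\qquad\text{and}\qquad -2m(1-\varepsilon)+c_2+o(1),$$
with $c_1,c_2$ independent of $n,m$. The ratio $(1+\varepsilon)/(1-\varepsilon)$ is irrational, so we can let $n,m\to\infty$ in such a way that the difference tends to zero. The last $2m$ iterates multiply this difference by a bounded factor, since all but a bounded number of them act as translations. Hence $(w_0,s)\to(x,s)$ and $K^{2n+2m}(w_0,s)\to(y,s')$, which proves transitivity.

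\subsection{Two-dimensional center}
Let $A$ be a hyperbolic automorphism of $\T^2$. Let $k$ be a circle diffeomorphism close to the identity with exactly two fixed points, a hyperbolic sink and a hyperbolic source. By \cite{BHHTU} there is an accessible $C^\infty$ diffeomorphism $f_0$ of $\T^3$ close to $A\times k$. By \cite{HPS}, its center leaves form a circle bundle over a map conjugate to $A$, and we identify this map with $A$. The fiber $C$ over $0$ contains two fixed points $z^-$ and $z^+$. The point $z^-$ lies in a hyperbolic attractor $\Lambda$ on which $f_0$ is conjugate to $A$, and $z^+\notin\Lambda$.

Choose a $C^1$-small smooth function $\varphi:\T^3\to\R$ with $\varphi|_\Lambda=0$ and $\varphi(z^+)\neq0$. Put
$$F(z,y)=(f_0(z),y+\varphi(z)),\qquad (z,y)\in\T^3\times\R/\mathbb Z .$$
This map is partially hyperbolic and dynamically coherent. Its center leaves are the products of those of $f_0$ with the circle, and $h_{top}(F)=h_{top}(f_0)=h_{top}(A)$. If $\mu$ is the maximizing measure of $f_0|_\Lambda$, then $\mu\times\delta_y$ is a maximizing measure of $F$ for every $y$. It remains to prove that $F$ is accessible.

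Consider loops in $\T^2$ based at $0$ and made of stable and unstable segments. The holonomy of $F$ along such a loop is a homeomorphism of $T=C\times\R/\mathbb Z$ of the form $(t,y)\mapsto(H(t),y+c(t))$, where $H$ is the holonomy of $f_0$. A contractible loop lifts to a closed polygon in the plane. Rescaling the polygon gives an isotopy from the identity to its holonomy, through holonomies of the same kind. This isotopy selects a lift to the universal cover $\R^2$ of $T$. Let $\mathcal G$ be the group of these lifts. Its orbits are path connected. They are permuted by the vertical translations and by the lifts of $F|_T$.

We claim that every $\mathcal G$-orbit projects onto the $t$-axis. Since $f_0$ is accessible, the group of all the maps $H$ is transitive on $C$. Contractible loops give a normal subgroup of countable index, so this subgroup has no fixed point in $C$. The orbits of $\mathcal G$ on the $t$-axis are therefore nondegenerate intervals. Being homogeneous, they are open, so there is only one. This proves the claim. It follows that all $\mathcal G$-orbits in $\R^2$ are vertical translates of a single orbit $O$.

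Suppose that $O$ is the graph of a function $u:\R\to\R$. Let $\tilde k$ be the lift of $f_0|_C$ that has fixed points. The map $(t,y)\mapsto(\tilde k(t),y+\varphi(t))$ sends $O$ to a vertical translate of itself, so $u\circ\tilde k-u-\varphi$ is constant. Evaluating at lifts of $z^\pm$ gives $\varphi(z^+)=\varphi(z^-)$, which is false.

So $O$ contains two points that differ by $(0,a)$ for some $a>0$, and $O$ is invariant under this translation. Join the two points by a path in $O$, and let $\gamma\subset O$ be the union of the translates of this path by the multiples of $(0,a)$. Take the narrowest vertical strip containing $\gamma$. The curve $\gamma$ touches both sides of the strip, and it separates the two components of the complement of the strip. Every vertical translate of $\gamma$ also joins the two sides, so it meets $\gamma$. Hence $O$ is invariant under all vertical translations, and $O=\R^2$. Thus $T$ lies in one accessibility class. Since every class meets $T$, the map $F$ is accessible. \qed

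\section{Questions and remarks}\label{questions}

\subsection{Higher dimensional center}
When the center leaves are $2$-tori, transitivity alone does not give finiteness either. Furstenberg \cite{Fu} constructed a smooth minimal skew product of $\T^2$ with uncountably many ergodic measures, and its product with a linear Anosov map is a counterexample. That product is not accessible, and the example of Theorem \ref{examples}(2) is not transitive. We have not been able to decide what happens when both properties hold.

\begin{question}
Can an accessible and transitive partially hyperbolic diffeomorphism with compact center leaves have infinitely many maximizing measures?
\end{question}

\subsection{Other foliations by circles}
We do not know whether every partially hyperbolic diffeomorphism with an invariant center foliation by circles is a virtual skew product (see the discussion of Pugh's question in \cite{TC}). A positive answer would extend Theorems \ref{main}, \ref{transitive} and \ref{oneleaf} to all of them.

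\end{document}
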